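# Bounded concentration of heavy particles in rough random flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy particles are considered in a periodic Gaussian flow that is white in time and has Hölder exponent $h$ in space. For every dimension $d\ge2$, every $0<h<1$ and every response time, the steady particle density is proved to be almost surely bounded, with a stretched-exponential bound on the tail of its maximum. All fractal dimensions of positive order therefore equal $d$. The probability densities of the rescaled velocity differences are shown to decay with exponent $1+d/h$, and their amplitudes are determined. This proves, in a periodic box, the law conjectured in two dimensions and answers the three-dimensional question. In the incompressible Kraichnan flow, the pair correlation stays bounded however wide the inertial range, and the local Stokes number fixes the relative velocities up to constant factors.

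---

Droplets in clouds and dust grains in circumstellar disks lag behind the turbulent gas that carries them. Their dynamics contracts volumes in position–velocity space, and their concentration becomes uneven. Collision rates depend on how large this concentration can be and on how fast neighboring particles move relative to each other [1]. At dissipative scales, where the flow is smooth, the particles settle on multifractal sets [2,3]. In the inertial range the flow is rough, and inertia is measured by a Stokes number that depends on the scale [4].

Bec, Cencini and Hillerbrand [5] studied the rough case in the Kraichnan ensemble [6]. From simulations and heuristic arguments for $d=2$, they concluded that the correlation dimension is $\mathcal D_2=d$ and that rescaled velocity differences have a probability density function (PDF) with tail exponent $\alpha=1+2/h$. The exponent $1+1/h$ was later given for $d=1$, while the existence of algebraic tails for $d\ge3$ was left open [7]. Collision speeds were studied by asymptotic methods in [8]. For smooth flows, algebraic tails have been related to caustics [9] and established rigorously [10]. The closest theorem for rough flows is that of Herzog and Nguyen [11]. For $d=2$, sufficiently small $h$ and a reflecting boundary, they proved exponential ergodicity of the pair motion and finiteness of the moments of order less than $2/h$. General $h$ and the tail itself remained open.

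In this Letter we treat all $d\ge2$ and $0<h<1$, and we control the whole density field in addition to pair statistics. Several of our tools come from the theory of tracers: the random kernels of Le Jan and Raimond [12], Rowan's use of Nash's method for the two-point equation [13], and the iteration by which a passive scalar was shown to become bounded [14,15]. With inertia, the noise acts only on velocities and its effect on a pair vanishes at contact. The main new step is a smoothing estimate for this doubly degenerate dynamics. A related phase-space cascade was analyzed for a one-dimensional plasma in [16].

A particle with response time $\tau$ obeys

$$\dot x=v,\qquad \dot v=-[v-u(x,t)]/\tau \tag{1}$$

in a periodic box $\mathbb T$ of side $2\pi L$. The flow is centered and Gaussian, with

$$\langle u(x,t)\otimes u(x',t')\rangle=\delta(t-t')\sum_qE_q\cos q\cdot(x-x'),\qquad B(R)=\sum_qE_q(1-\cos q\cdot R). \tag{2}$$

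Here $q\in L^{-1}\mathbb Z^d\setminus\{0\}$, and the matrices $E_q=E_{-q}$ are real, symmetric, nonnegative and summable. We assume that $B$ is smooth for $R\ne0$ and that, as a quadratic form,

$$c_1|R|^{2h}\le B(R)\le c_2|R|^{2h},\qquad c_1>0, \tag{3}$$

where $|R|$ is the distance in $\mathbb T$. The main example is the incompressible *Kraichnan flow*, $E_q\propto D_1L^{-d}|q|^{-d-2h}(1-q\otimes q/|q|^2)$. For this flow, Poisson summation gives $B=B^0+O(D_1L^{2h-2}|R|^2)$ when $|R|\le L$, with

$$B^0_{ij}(R)=D_1|R|^{2h}\left[(d-1+2h)\delta_{ij}-2hR_iR_j/|R|^2\right]. \tag{4}$$

Its local Stokes number is $\mathcal S(r)=D_1\tau/r^{2(1-h)}$.

We choose units in which $\tau=1$ and $L\ge1$. The separation $R$ and relative velocity $V$ of two particles then satisfy

$$\mathrm dR=V\,\mathrm dt,\qquad \mathrm dV=-V\,\mathrm dt+\sqrt{2B(R)}\,\mathrm dW, \tag{5}$$

where $W$ is a Brownian motion. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to two such factors.

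To define the density in a rough flow, we keep the modes $|q|\le N$ and replace the others by a white noise of covariance $\kappa_N=\sum_{|q|>N}E_q$, independent for each particle. We shall see that omitting this noise gives the same limit. Let $K^N_{s,t}$ be the operator that evolves phase-space densities from time $s$ to time $t$ in a given realization of the retained modes. Averaged over the flow, the velocity is an Ornstein–Uhlenbeck process that does not depend on $N$. The corresponding steady law $M$ is uniform in $x$ and Gaussian in $v$. We set $f_N=K^N_{-N,0}M$ and prove three statements.

*(i) The density is bounded.* The $f_N$ converge in mean square to a random probability density $f(x,v)$. With $\rho=\int f\,\mathrm dv$, for all $\lambda>0$,

$$\Pr(\|f\|_\infty>\lambda)\le Ce^{-c\lambda^{1/\beta}},\qquad \Pr(\|\rho\|_\infty>\lambda)\le Ce^{-c\lambda^{1/(\beta+d/2)}},\qquad \beta=\frac{d(2+h)}{1-h}. \tag{6}$$

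In particular, the density correlation functions of all orders are bounded. If $m_i$ are the masses in a grid of cubes of side $r$, then for $n>0$ the sum $\sum_im_i^n$ lies between $(r^d/|\mathbb T|)^{n-1}$ and $(r^d\|\rho\|_\infty)^{n-1}$. Hence the generalized dimensions are $\mathcal D_n=d$ for every $n>0$, in almost every realization.

*(ii) Velocity differences have tails of exponent $1+d/h$.* A solution of (5) started at $R\neq0$ almost surely never reaches $R=0$. This process has a unique steady law, with density

$$p(R,V)=\int\langle f(x+R,v+V)f(x,v)\rangle\,\mathrm dx\,\mathrm dv. \tag{7}$$

The density $p$ is continuous everywhere and at most $Ce^{-c|V|^2}$. Let $\omega=R/|R|$. Up to a constant factor, the variables of [5] are $X=|R|^{-h}V\cdot\omega$ and $Y=|R|^{-h}|V\wedge\omega|$. With $\sigma=d/h$, their PDFs satisfy

$$\mathcal P_X(x)\sim A_X|x|^{-1-\sigma}\quad(x\to\pm\infty),\qquad \mathcal P_Y(y)\sim A_Y\,y^{-1-\sigma}\quad(y\to\infty). \tag{8}$$

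The amplitudes are positive and finite, and are given by

$$A_X=\frac{\pi^{\frac{d-1}2}\,\Gamma(\frac{\sigma+1}2)}{h\,\Gamma(\frac{\sigma+d}2)}\int|V|^{\sigma}p(0,V)\,\mathrm dV,\qquad \frac{A_Y}{A_X}=\frac{2\sqrt\pi\,\Gamma(\frac{\sigma+d-1}2)}{\Gamma(\frac{d-1}2)\,\Gamma(\frac{\sigma+1}2)}. \tag{9}$$

Their ratio depends neither on $\tau$ nor on the details of the flow. For $d=3$ and $h=1/3$, we obtain $\alpha=10$ and $A_Y/A_X=315\pi/128$.

*(iii) Pair statistics are uniform in the width of the inertial range.* Let $g(R)=|\mathbb T|\int p\,\mathrm dV$ be the pair correlation and $P_2(r)=\Pr(|R|<r)$. For the Kraichnan flow with $\mathcal S(L)\le1$, and for $0<r\le L$,

$$1<g(0)=\max g\le C,\qquad P_2(r)\asymp(r/L)^d, \tag{10}$$

$$\big\langle|V|^2\;\big|\;|R|<r\big\rangle\asymp\frac{D_1r^{2h}}{\tau}\,[1+\mathcal S(r)]^{h/(1-h)}. \tag{11}$$

Here the constants depend only on $d$ and $h$. Equation (11) establishes the crossover of the velocity exponent from $h$ to $0$ that was observed numerically in [5].

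We begin the proofs with the smoothing estimate. In the regularized model, a pair obeys (5) with $B$ replaced by $B_N=\kappa_N+\sum_{|q|\le N}E_q(1-\cos q\cdot R)$. Since $B_N\ge\kappa_N$ and $B_N\ge B/2$, we have $(B+\kappa_N)/3\le B_N\le B+\kappa_N$. The matrix $\kappa_N$ is positive definite, since otherwise $\xi\cdot B\xi=O(|R|^2)$ for some $\xi\ne0$. The Fokker–Planck semigroup of the pair is

$$T_tw(z)=e^{td}\,\mathbb E\,w(\tilde z_t), \tag{12}$$

where $\tilde z_t$ starts at $z=(R,V)$ and follows the pair dynamics with the drift reversed. Both $T_t$ and its adjoint $T_t^*$ have norm at most $e^{td}$ on $L^1$ and on $L^\infty$. We claim that

$$\|T_tw\|_\infty\le Ct^{-\beta}\|w\|_1,\qquad 0<t\le1, \tag{13}$$

where $C$ depends only on $d,h,c_1,c_2$. In particular, it is independent of $N$ and $L$.

It suffices to take smooth data $w_0$ that decay rapidly in $V$. This class is preserved because $\sqrt{B_N}$ is smooth. The functions $w=e^{-td/2}T_tw_0$ and $w=e^{-td/2}T_t^*w_0$ solve, respectively,

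$$\partial_tw=\pm\left(-V\cdot\nabla_R+V\cdot\nabla_V+d/2\right)w+B_N:\nabla_V^2w. \tag{14}$$

The operator in parentheses is antisymmetric. Thus $\frac{\mathrm d}{\mathrm dt}\|w\|_2^2=-2\mathcal E(w,w)$, where $\mathcal E(w,w')=\int\nabla_Vw\cdot B_N\nabla_Vw'$.

Let $(k,\xi)$ be the Fourier variables of $(R,V)$ and put $\bar k=(1+|k|^2)^{1/2}$. Functions of $(k,\xi)$ act below as Fourier multipliers. The fractional Hardy inequality [17] states that $\||R|^{-h}\psi\|_2\le C\||k|^h\psi\|_2$ on $\mathbb R^d$ when $0<h<d/2$. Localizing it to the unit ball and taking the dual gives, on $\mathbb T$,

$$\|\bar k^{-h}\psi\|_2\le C\||R|^h\psi\|_2,\qquad\text{and hence}\qquad (w,|\xi|^2\bar k^{-2h}w)\le C\mathcal E(w,w). \tag{15}$$

This gives little control when $\xi$ is small. There we use the transport term through a multiplier, as is done for nondegenerate kinetic equations [18]. Set

$$a=\frac{1+2h}3,\qquad\Lambda=(|\xi|^2+\bar k^{2a})^{1/2},\qquad m=\frac{k\cdot\xi}{\bar k\Lambda},\qquad\Theta=\Lambda^{(1-a)/a}.$$

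Direct differentiation gives

$$|m|\le1,\qquad|\xi\cdot\nabla_\xi m|\le1,\qquad|\nabla_km|\le C/\bar k,\qquad k\cdot\nabla_\xi m\ge|k|^2\bar k^{2a-1}\Lambda^{-3}.$$

It follows that

$$\Theta\le C\left(1+k\cdot\nabla_\xi m+|\xi|^2\bar k^{-2h}\right). \tag{16}$$

Indeed, the last term suffices when $|\xi|\ge\bar k^a$, because $2a-2h=1-a$. The middle term suffices when $|\xi|<\bar k^a$ and $|k|\ge1$. In the remaining region $\Theta$ is bounded.

We next check that $m$ is bounded for the degenerate form $\mathcal E$. The weight satisfies $|R|^{2h}\asymp L^{-d}\sum_q|q|^{-d-2h}|e^{-iq\cdot R}-1|^2$, and multiplication by $e^{-iq\cdot R}$ shifts $k$ by $q$. At fixed $\xi$,

$$|(m\hat\psi)(k+q)-(m\hat\psi)(k)|\le|\hat\psi(k+q)-\hat\psi(k)|+C\min(1,|q|/\bar k)\,|\hat\psi(k)|.$$

Since $0<h<1$, we have $L^{-d}\sum_q|q|^{-d-2h}\min(1,|q|^2/\bar k^2)\le C\bar k^{-2h}$. With (15), this yields $\||R|^hm\psi\|_2\le C\||R|^h\psi\|_2$ uniformly in $\xi$. The contribution of the constant matrix $\kappa_N$ is controlled by $|m|\le1$. Therefore $\mathcal E(mw,mw)\le C\mathcal E(w,w)$.

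In Fourier variables, the antisymmetric operator in (14) is $(k-\xi)\cdot\nabla_\xi-d/2$, so that

$$\frac{\mathrm d}{\mathrm dt}(w,mw)=\mp\big(w,[(k-\xi)\cdot\nabla_\xi m]\,w\big)-2\mathcal E(w,mw).$$

Integrating this identity in time, and using (15), (16) and the energy balance, we get

$$\int_{t/2}^t(w,\Theta w)\,\mathrm ds\le C\|w(t/2)\|_2^2,\qquad t\le1. \tag{17}$$

Nash's argument now applies. For $\lambda\ge1$, the modes with $\Theta\le\lambda$ contribute at most $C\lambda^{\beta}\|w\|_1^2$ to $\|w\|_2^2$, because $\beta=d(1+a)/(1-a)$. As $\|w\|_2$ decreases in time, (17) gives

$$\|w(t)\|_2^2\le C\lambda^\beta\|w_0\|_1^2+\frac C{\lambda t}\|w(t/2)\|_2^2 .$$

Take $\lambda t$ to be a constant so large that $C/(\lambda t)\le2^{-\beta-1}$. The finite number $H=\sup_{t\le1}t^\beta\|w(t)\|_2^2$ then obeys $H\le C\|w_0\|_1^2+H/2$. Both $T_t$ and $T_t^*$ thus map $L^1$ to $L^2$ with norm at most $Ct^{-\beta/2}$. Duality and $T_t=T_{t/2}T_{t/2}$ prove (13).

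We now turn to statement *(i)*, and drop the index $N$ on $K$. The regularized equation (1) generates a flow of diffeomorphisms [19] with Jacobian $e^{-sd}$ over a time $s$. Thus $K\varphi$ is $e^{sd}$ times the average, over the individual noise, of $\varphi$ composed with the inverse flow. For bounded integrable $\varphi\ge0$ and $\nu\ge1$, this and Jensen's inequality give

$$\|K\varphi\|_1=\|\varphi\|_1,\qquad\|K\varphi\|_\infty\le e^{sd}\|\varphi\|_\infty,\qquad(K\varphi)^\nu\le e^{\nu sd}K(\varphi^\nu). \tag{18}$$

Operators on disjoint time intervals are independent. The mean autocorrelation of $K\varphi$, formed as in (7), is the density of the difference between two particles, and so evolves by $T_s$. It is continuous, and (13) at the origin gives

$$\langle\|K\varphi\|_2^2\rangle\le Cs^{-\beta}\|\varphi\|_1^2,\qquad s\le1. \tag{19}$$

We iterate this bound on powers of the density, as in [15], with a weight to handle the unbounded velocities. Fix $t\le1$ and $A\ge0$ with $A^2t\le1$, and consider a step of duration $s\le t/\nu^2$. If $\psi\ge0$ is supported in the shell $j\le\nu A|v|<j+1$, the Cauchy–Schwarz inequality gives

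$$\Big\langle\int(e^{\nu A|v|}K\psi)^{3/2}\Big\rangle\le\langle\|K\psi\|_2^2\rangle^{1/2}\Big\langle\int e^{3\nu A|v|}K\psi\Big\rangle^{1/2}\le Cs^{-\beta/2}\big(e^j\|\psi\|_1\big)^{3/2}.$$

We used here that the final velocity is $e^{-s}v$ plus a centered Gaussian vector of variance $O(s)$. Split $\varphi^\nu$ into such shells and sum by the triangle inequality in $L^{3/2}$. With (18) and Jensen's inequality, this gives

$$\langle\|e^{A|v|}K\varphi\|_{3\nu/2}\rangle\le(Cs^{-\beta/3})^{1/\nu}\,\|e^{A|v|}\varphi\|_\nu .$$

Now chain $J$ independent steps with $\nu_j=(3/2)^j$, $0\le j<J$. Take $s_j=t/(2\nu_j^2)$ for $j\ge1$, and let $s_0\in[3t/5,t]$ complete the total duration $t$. Since $\sum_j1/\nu_j=3$ and $\sum_jj/\nu_j<\infty$, the product of the prefactors is at most $Ct^{-\beta}$. Fatou's lemma as $J\to\infty$ gives

$$\langle\|e^{A|v|}K_{0,t}\varphi\|_\infty\rangle\le Ct^{-\beta}\|e^{A|v|}\varphi\|_1. \tag{20}$$

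This first-moment bound improves to (6) because a high peak cannot form quickly. By (18), if $\|f_N\|_\infty>\lambda$, then the maximum of the density exceeded $e^{-d}\lambda$ at each of the times $-1+j/n$, $j=1,\dots,n$. By (20) with $A=0$, each of these events has probability at most $C_0n^\beta/\lambda$, conditionally on the flow up to the preceding time. Hence

$$\Pr(\|f_N\|_\infty>\lambda)\le(C_0n^\beta/\lambda)^n.$$

Choosing $n=\lfloor(\lambda/eC_0)^{1/\beta}\rfloor$ gives the first bound in (6) for $f_N$.

For the second bound, let $y\ge1$ and apply (20) to the last time interval of length $1/y$, with $A=\sqrt y$. The mean density at the start of that interval is $M$, so $\langle\|e^{\sqrt y|v|}f_N\|_\infty\rangle\le Ce^{Cy}$. Outside an event of probability $Ce^{-cy}$, we therefore have $f_N\le\min(y^\beta,e^{C'y-\sqrt y|v|})$. Integration over $v$ bounds the spatial density by $Cy^{\beta+d/2}$, as required.

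It remains to remove the cutoff. Along a trajectory, the force exerted by the modes $N<|q|\le N'$ has constant covariance $\kappa_N-\kappa_{N'}$ and no covariation with the lower modes. By Lévy's characterization of Brownian motion, it is a white noise independent of those modes. Consequently, for $N'\ge N$ and $s'\le s$, the density $K^N_{s,0}M$ is the conditional mean of $K^{N'}_{s',0}M$ given the modes $|q|\le N$ on $[s,0]$.

This martingale is bounded in mean square by (19). It therefore converges to a limit $f$ as $N\to\infty$ and $s\to-\infty$, in any order, and $f_N\to f$ almost everywhere. Fatou's lemma transfers (6) to $f$ and gives $\int f\le1$. Since $\langle f\rangle=M$, in fact $\int f=1$. This proves *(i)*.

For statement *(ii)*, note that $p$ is the autocorrelation of a square-integrable field. It is therefore continuous and maximal at the origin, where $p(0,0)=\langle\|f\|_2^2\rangle>0$. By (6), $\langle f^2\rangle\le\langle f\rangle^{1/2}\langle f^3\rangle^{1/2}\le CM^{1/2}$. The Cauchy–Schwarz inequality in (7) then gives $p\le Ce^{-c|V|^2}$.

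To connect $p$ with (5), start the regularized pair processes from uniformly bounded densities that converge in $L^1$. Since $B_N\to B$ uniformly, their laws are tight and every limit point solves (5). By (12), such a limit has a bounded density on bounded time intervals. A path that reaches $R=0$ and keeps $|V|\le U$ spends a time at least $\epsilon/U$ in the set $\{|R|\le\epsilon,\,|V|\le U\}$. The mean time spent in this set is $O(\epsilon^d)$. Such paths thus have probability $O(\epsilon^{d-1})$ for every $\epsilon$, that is, probability zero.

The coefficients of (5) are locally Lipschitz for $R\ne0$, so the limit is the unique solution. Let $p_N$ be the mean autocorrelation of $f_N$. Then $T_tp_N$ is that of $K^N_{-N-t,0}M$. Both converge to $p$ uniformly, and hence in $L^1$ since all are probability densities. Thus $p$ is a steady law of (5).

The same argument shows that the added noise is immaterial. Evolve a bounded density over a finite time with the modes $|q|\le N'$ alone, and integrate it against a bounded continuous function. The conditional mean of the result, given the modes $|q|\le N$, is its analogue in the regularized model with $\kappa_N-\kappa_{N'}$ in place of $\kappa_N$. The two constructions therefore have the same weak limit in $L^2$. Their second moments are two-particle averages, which also have the same limit, because the center of mass is Gaussian given the relative motion. The convergence thus holds in mean square.

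Uniqueness follows as in the smooth case [10], from two classical theorems [20]. For $R\neq0$, the noise directions and their brackets with the drift span phase space. By Hörmander's theorem, steady laws have smooth densities there, and so has the process killed at $R=0$ at any $t>0$. Letting $t\to0$ extends the absence of contact to every starting point with $R\neq0$.

Any smooth path $R(t)$ in the connected set $\mathbb T\setminus\{0\}$ can be produced by a control. By the Stroock–Varadhan support theorem, every steady law then has full support. If $p'\ne p$ were steady, the positive part $(p-p')_+$ would be steady too, since the evolution preserves order and mass. But it vanishes on the nonempty open set where $p<p'$, which is a contradiction.

The tails now follow from a change of variables. Let $\phi(\omega,V)$ be $(\pm V\cdot\omega)_+$ or $|V\wedge\omega|$, and extend $p$ by zero outside the box centered at $R=0$. At fixed $\omega$ and $V$, replace $|R|$ by $x=\phi|R|^{-h}$. The PDF of this variable at $x>0$ is exactly

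$$\frac{x^{-1-d/h}}{h}\int_{\mathbb R^d}\int_{S^{d-1}}\phi^{d/h}\;p\big((\phi/x)^{1/h}\omega,V\big)\,\mathrm d\omega\,\mathrm dV. \tag{21}$$

By continuity and the Gaussian bound, dominated convergence allows us to replace $p$ by $p(0,V)$ as $x\to\infty$. The limit is positive because $p(0,0)>0$. The angular integrals are Beta integrals, and they give (8) and (9).

We finally prove *(iii)*, where incompressibility enters. Choose the unit of length so that $D_1=1$. Then $\mathcal S(L)\le1$ means $L\ge1$, and the constants in (3) depend only on $d$ and $h$. Extend $G=|\mathbb T|p$ periodically to $\mathbb R^{2d}$, and write $I[\phi]=\int\phi\,G$ and $b=\operatorname{tr}B(R)$. The variable $Q=R+V$ has no drift, and in the coordinates $(Q,V)$ stationarity reads

$$I\big[-V\cdot\nabla_V\phi+B(R):(\nabla_Q+\nabla_V)^2\phi\big]=0. \tag{22}$$

The Gaussian bound on $p$ allows test functions that grow polynomially in $V$ and decay integrably in $Q$. Define

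$$\mu(r)=\sup_{s\ge r}\,s^{-d-2h}\,I[b\,\mathbf 1_{|Q|\le s}].$$

The $Q$-marginal of $G$ is periodic with unit mean, and $b\le CL^{2h}$. Hence $\mu$ is finite and $\mu(\epsilon L)\le C_\epsilon$ for each $\epsilon>0$. Our aim is to carry this bound down to $r=1$.

We first bound velocities in terms of $\mu$. For $r\ge1$ and an integer $n\ge1$, take $\phi=|V|^{2n}\chi$, where

$$\chi=\left[1+|Q|^2/(r^2+|V|^2)\right]^{-l},\qquad 2l(1-h)>2nh+d.$$

The function $\chi$ increases with $|V|$, and $|\nabla^2\phi|\le C|V|^{2n-2}\chi$. So (22) gives $I[|V|^{2n}\chi]\le CI[b|V|^{2n-2}\chi]$.

Since $b\le C(|Q|+|V|)^{2h}$, the region $|V|\ge U(1+|Q|)^h$ is absorbed by the left-hand side when $U$ is a large constant. In the remaining region, $|V|\le Ur^h(1+|Q|/r)^h$ and $\chi\le C(1+|Q|/r)^{-2l(1-h)}$. Summing over dyadic shells in $Q$ gives

$$I\big[|V|^{2n}\mathbf 1_{|Q|\le3(r+|V|)}\big]\le C_n\,r^{d+2nh}\mu(r). \tag{23}$$

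Next we compare different scales. On functions of $\varrho=|Q|$, the incompressible form (4) gives

$$B^0(Q):\nabla^2\Psi=(d-1)\varrho^{1-d}\big(\varrho^{d-1+2h}\Psi'\big)'.$$

Choose a smooth $\Psi$, equal to $\varrho^2$ for $\varrho\le1$, such that $\varrho^{d-1+2h}\Psi'$ is nondecreasing and is constant for $\varrho\ge2$. The functions $\Psi_r=r^{2-2h-d}\Psi(\varrho/r)$ satisfy $B^0:\nabla^2\Psi_r\ge0$ and $|\nabla^2\Psi_r|\le C(r+\varrho)^{-d-2h}$. For $r\le\epsilon L$, the difference $\Psi_r-\Psi_{\epsilon L}$ is constant when $\varrho\ge2\epsilon L$. Subtracting this constant and inserting the result in (22), we find

$$r^{-d-2h}I[b\,\mathbf 1_{|Q|\le r}]\le C\mu(\epsilon L)+CI\left[\frac{|B(R)-B^0(Q)|}{|Q|^{d+2h}}\,\mathbf 1_{r<|Q|\le2\epsilon L}\right]. \tag{24}$$

Let $\epsilon\le1/5$ and $r\ge r_0$ with $r_0$ large, and consider a shell $s<|Q|\le2s$ with $s=2^jr<2\epsilon L$. If $|V|\le s^{(1+h)/2}$, then $|R|\asymp s$, and the expansion of $B$ gives

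$$|B(R)-B^0(Q)|\le C\left[s^{-(1-h)/2}+(s/L)^{2-2h}\right]b.$$

Otherwise $|B(R)-B^0(Q)|\le C(s+|V|)^{2h}\le Cs^{h-1}|V|^2$, and (23) applies with $n=1$. Summing over the shells and taking the supremum over $r\ge r_0$ turns (24) into

$$\mu(r_0)\le C_\epsilon+C\left(r_0^{-(1-h)/2}+\epsilon^{2-2h}\right)\mu(r_0).$$

This also holds trivially if $r_0\ge\epsilon L$. Fix $r_0$ and $\epsilon$ so that the last coefficient is at most $1/2$. Then $\mu(1)\le r_0^{d+2h}\mu(r_0)\le C$, uniformly in $L$.

The smoothing estimate converts this into a pointwise bound. Since $p_N$ and $T_1p_N$ both tend uniformly to $p$, we have $T_1G\to G$ uniformly as $N\to\infty$. Let $|R|\le1$. The process in (12) has mean $\bar z=(R-(e-1)V,\,eV)$ at time 1. For large $N$ we have $B_N\le C(1+|R|)^{2h}$ everywhere, so the Burkholder and Gronwall inequalities give $\mathbb E|\tilde z_1-\bar z|^n\le C_n(1+|V|)^{nh}$. Using (13) inside the ball of radius $\lambda$ around $\bar z$, and Markov's inequality outside it, we obtain

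$$G(R,V)\le CI[\mathbf 1_{|z'-\bar z|\le\lambda}]+C_n\,G(0,0)\,\lambda^{-n}(1+|V|)^{nh}. \tag{25}$$

At $R=V=0$, the last term is absorbed by the left-hand side when $\lambda$ is a large constant. The part of the ball where $b<\eta^{2h}$ has volume $O(\eta^d)$, so that

$$G(0,0)\le C\eta^dG(0,0)+C\eta^{-2h}\mu(1).$$

A small fixed $\eta$ gives $G\le G(0,0)\le C$. For $|V|\ge1$, take $\lambda=|V|$ in (25). Every point of the ball then has $|V'|\ge|V|$ and $|Q'|\le3(1+|V'|)$, so (23) applies with $r=1$. It follows that $G(R,V)\le C_n(1+|V|)^{-n}$ for $|R|\le1$ and every $n$. In particular $g(0)\le C$, and $g\le g(0)$ because $g$ is an autocorrelation.

The upper bound on $P_2$ is now immediate. For the lower bound, tile the box with $O((L/r)^d)$ cubes of diameter less than $r$. Two independent samples of $\rho$ fall in the same cube with probability at least the inverse of the number of cubes.

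In the present units, the right-hand side of (11) is of order $1+r^{2h}$. The upper bound follows from the decay of $G$ when $r\le1$, and from (23) when $r\ge1$. The bounds $G\le C$ and $I[\mathbf 1_{|R|<r}]\ge cr^d$ show that the left-hand side of (11) is at least a positive constant. For large $r$, let $\zeta\ge0$ be a smooth cutoff supported in the unit ball and equal to 1 on the ball of radius $1/2$. Testing stationarity with $|V|^2\zeta(R/r)$ gives

$$2I[|V|^2\zeta]=2I[b\,\zeta]+r^{-1}I[|V|^2V\cdot\nabla\zeta]\ge cr^{d+2h}-Cr^{d+3h-1}.$$

The first term is bounded below using $g\le C$ and the lower bound on $P_2$, and the second is estimated by (23). Since $h<1$, this proves (11).

To see that $g(0)>1$, write $g(0)=\sum_k\hat p(k,0)$, where $\hat p=\langle|\hat f|^2\rangle\ge0$ and $\hat p(0,0)=1$. The steady equation is

$$(k-\xi)\cdot\nabla_\xi\hat p(k,\xi)+\sum_q(\xi\cdot E_q\xi)\,[\hat p(k-q,\xi)-\hat p(k,\xi)]=0.$$

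Suppose that $\hat p(k,0)=0$ for some $k\ne0$. Gronwall's lemma along the segment $\xi=sk$ gives $\hat p(k,sk)=0$ for $0<s<1$. At a zero of $\hat p$ the gradient vanishes, so the zero propagates from $k$ to $k-q$ whenever $q$ is not parallel to $\xi$. Two such steps, by $q$ and then by $k-q$, give $\hat p(0,sk)=0$. This contradicts $\hat p(0,0)=1$ as $s\to0$, and completes the proof of *(iii)*.

In summary, any roughness of the flow prevents phase-space contraction from producing a singular density. The algebraic tails then reflect the volume available to close pairs with a finite relative velocity, which is why their exponent involves only $d/h$. Statements *(i)* and *(ii)* need neither isotropy nor incompressibility, although tracers collapse onto each other in sufficiently compressible flows [21].

Some questions remain open. The estimates (6) are upper bounds, and their constants may depend on $\mathcal S(L)$. Statement *(iii)* holds up to constant factors, so it does not give the exact collapse of the local dimension reported in [5], nor its monotonicity in $h$. We have also not treated the reflecting boundary of [11] or the rate of relaxation. Finally, the proofs use the independence of the flow at different times, and the effect of persistent eddies on the maximal density calls for other methods.

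---

[1] R. A. Shaw, Annu. Rev. Fluid Mech. **35**, 183 (2003).

[2] E. Balkovsky, G. Falkovich, and A. Fouxon, Phys. Rev. Lett. **86**, 2790 (2001).

[3] J. Bec, J. Fluid Mech. **528**, 255 (2005).

[4] G. Falkovich, A. Fouxon, and M. Stepanov, in *Sedimentation and Sediment Transport*, edited by A. Gyr and W. Kinzelbach (Kluwer, 2003).

[5] J. Bec, M. Cencini, and R. Hillerbrand, arXiv:nlin/0606038; Phys. Rev. E **75**, 025301 (2007).

[6] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[7] J. Bec, M. Cencini, R. Hillerbrand, and K. Turitsyn, Physica D **237**, 2037 (2008).

[8] K. Gustavsson, B. Mehlig, M. Wilkinson, and V. Uski, Phys. Rev. Lett. **101**, 174503 (2008).

[9] K. Gustavsson and B. Mehlig, Phys. Rev. E **84**, 045304 (2011).

[10] K. Gawędzki, D. P. Herzog, and J. Wehr, Commun. Math. Phys. **308**, 49 (2011).

[11] D. P. Herzog and H. D. Nguyen, arXiv:2104.08629.

[12] Y. Le Jan and O. Raimond, Ann. Probab. **30**, 826 (2002).

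[13] K. Rowan, Arch. Ration. Mech. Anal. **248**, 93 (2024).

[14] T. D. Drivas, L. Galeati, and U. Pappalettera, arXiv:2509.10211.

[15] L. Galeati, E. Luongo, and U. Pappalettera, arXiv:2609.25897.

[16] M. L. Nastac *et al.*, arXiv:2310.18211.

[17] I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).

[18] F. Hérau and K. Pravda-Starov, arXiv:1003.3265.

[19] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990).

[20] L. Hörmander, Acta Math. **119**, 147 (1967); D. W. Stroock and S. R. S. Varadhan, Proc. Sixth Berkeley Symp. Math. Statist. Probab. **3**, 333 (1972).

[21] K. Gawędzki and M. Vergassola, Physica D **138**, 63 (2000).
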